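\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\swapnumbers
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{prop}[subsubsection]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[subsubsection]{Definition}
\newtheorem{remark}[subsubsection]{Remark}

\newcommand\CC{\mathbb{C}}\newcommand\RR{\mathbb{R}}\newcommand\ZZ{\mathbb{Z}}
\newcommand\PP{\mathbb{P}}\newcommand\Gm{\mathbb{G}_m}
\newcommand\cM{\mathcal{M}}\newcommand\cA{\mathcal{A}}\newcommand\cE{\mathcal{E}}
\newcommand\cK{\mathcal{K}}\newcommand\cH{\mathcal{H}}\newcommand\cO{\mathcal{O}}
\newcommand\cN{\mathcal{N}}\newcommand\cB{\mathcal{B}}
\newcommand\bI{\mathbf{I}}\newcommand\bK{\mathbf{K}}\newcommand\bT{\mathbf{T}}
\newcommand\frg{\mathfrak{g}}\newcommand\frh{\mathfrak{h}}\newcommand\frt{\mathfrak{t}}
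\newcommand\fra{\mathfrak{a}}\newcommand\frc{\mathfrak{c}}\newcommand\frr{\mathfrak{r}}
\newcommand\frm{\mathfrak{m}}\newcommand\frX{\mathfrak{X}}
\newcommand\Fl{\textup{Fl}}\newcommand\Hod{\textup{Hod}}\newcommand\dR{\textup{dR}}
\newcommand\Ad{\textup{Ad}}\newcommand\ad{\textup{ad}}\newcommand\res{\textup{res}}
\newcommand\av{\textup{av}}\newcommand\dil{\textup{dil}}
\newcommand\Lie{\operatorname{Lie}}\newcommand\xcoch{\mathbb{X}_*}
\newcommand\dd{\mathrm{d}}\newcommand\pa{\partial}\newcommand\nb{\nabla}
\newcommand\la{\lambda}\newcommand\ga{\gamma}
\newcommand\tl[1]{[\![#1]\!]}\newcommand\lr[1]{(\!(#1)\!)}
\newcommand\ip[1]{\langle #1\rangle}\newcommand\wt{\widetilde}
\newcommand\sHod{{}_{s}\cM_{\Hod,\psi}}\newcommand\sdR{{}_{s}\cM_{\dR,\psi}}
\newcommand\sss{\subsubsection}

\title{The Simpson correspondence for homogeneous affine Springer fibers}
\author{Claude}
\date{Autonomous unpublished manuscript}

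\begin{document}

\begin{abstract}
Bezrukavnikov, Boixeda Alvarez, McBreen and Yun attached a Dolbeault and a de Rham moduli space to each homogeneous affine Springer fiber $\Fl_\psi$. They proved that the two spaces have the same cohomology and asked whether non-abelian Hodge theory extends to them. We prove that the spaces are always diffeomorphic, even when they have infinite type. If $\psi$ is elliptic and the residue at $0$ lies in the open alcove, we identify the Hodge moduli space with the twistor family of a complete hyperk\"ahler metric. We show that this fails for nilpotent residue, and that for non-elliptic $\psi$ it cannot hold compatibly with the lattice symmetry.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Deformations of the Slodowy slice}
Let $G$ be a complex simple group with Lie algebra $\frg$ and universal Cartan $\frh$. The resolved Slodowy slice through a nilpotent element $e$ is the central fiber of a smooth family over $\frh$, cut out of the Grothendieck alteration. This family has two classical properties.
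\begin{enumerate}
\item It is differentiably trivial \cite{Sl}.
\item If $\frg$ is simply laced and $e$ is subregular, its restriction to the line through a real regular dominant element is the twistor space of a complete hyperk\"ahler metric, with one fiber removed \cite{Kr}.
\end{enumerate}

In \cite{BBMY}, Bezrukavnikov, Boixeda Alvarez, McBreen and Yun construct a loop group version of this family from a homogeneous element $\psi\in\frg\lr{t}$ of slope $\nu>0$. It is a moduli space
\[
\rho:{}_{\frh}\cM_{\Hod,\psi}\to\CC\times\frh
\]
of $\la$-connections on $\PP^1$, irregular at $\infty$ and logarithmic at $0$. The map $\rho$ records $\la$ and the Cartan part of the residue at $0$. The Dolbeault space $\cM_\psi=\rho^{-1}(0,0)$ is a symplectic integrable system whose central fiber is homeomorphic to the affine Springer fiber $\Fl_\psi$. The de Rham spaces are $\sdR=\rho^{-1}(1,s)$. The Hodge space $\sHod$ is the preimage of the line $\{(\la,\la s)\}$. These spaces have finite dimension, but they have infinite type unless $\psi$ is elliptic.

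It is proved in \cite{BBMY} that $\cM_\psi$ and $\sdR$ have isomorphic cohomology. Whether they are diffeomorphic, and whether the Hodge space is a twistor family, is left open there (\S1.2 and \S3.2 of that paper). These are the affine analogues of (1) and (2), and they are the subject of this paper.

\subsection{Summary of main results}
We take $G$ adjoint. For an isogenous group the moduli spaces are open and closed subspaces of the ones considered here.

The element $\psi$ determines a maximal torus $T$ and a regular element $w$ of its Weyl group, and $\psi$ is elliptic when $\frt^w=0$. The family $\rho$ carries actions of $\Gm$, of $T^w$, and of a lattice $\{\tau^\mu:\mu\in\xcoch(T)^w\}$ of modifications at $\infty$; see \S\ref{ss:sym}. Write $T^w_c$ for the maximal compact subgroup of $T^w$.

\begin{theorem}\label{th:diff}
For every homogeneous $\psi$ of positive slope there is a diffeomorphism
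\[
\cM_\psi\times(\CC\times\frh)\xrightarrow{\ \sim\ }{}_{\frh}\cM_{\Hod,\psi}
\]
over $\CC\times\frh$ which is the identity on $\cM_\psi$ and is equivariant under $S^1\times T^w_c$. In particular $\cM_\psi$ is diffeomorphic to $\sdR$ for every $s\in\frh$.
\end{theorem}

Let $M$ be a hyperk\"ahler manifold with K\"ahler forms $\omega_I,\omega_J,\omega_K$. Put $\omega=\omega_I$ and $\varpi=\omega_J+i\omega_K$. For $\la\in\CC$, the form $\varpi+2\la\omega-\la^2\overline\varpi$ is holomorphic symplectic for a unique complex structure $I_\la$. The \emph{twistor family} of $M$ is the complex manifold $M\times\CC$ with complex structure $I_\la\oplus i$, see \cite{HKLR}. Let $\Omega$ be the fiberwise symplectic form of $\sHod\to\CC$.

\begin{defn}
A \emph{twistor trivialization} of $\sHod$ consists of a hyperk\"ahler structure on $\cM_\psi$ and a biholomorphism $F=(F_\la)$ over $\CC$ from its twistor family to $\sHod$, such that $F_0$ is the identity and
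\[
F_\la^*\Omega=\kappa\,(\varpi+2\la\omega-\la^2\overline\varpi)
\]
for a constant $\kappa\in\CC^\times$.
\end{defn}

\begin{theorem}\label{th:tw}
Let $\psi$ be elliptic and let $s$ lie in the open alcove, that is, $0<\alpha(s)<1$ for all positive roots $\alpha$. Then $\sHod$ has a twistor trivialization, equivariant under $S^1\times T^w$, whose hyperk\"ahler metric is complete.
\end{theorem}

Neither hypothesis can simply be dropped.

\begin{theorem}\label{th:no}
\begin{enumerate}
\item If $\dim\cM_\psi>0$, then ${}_0\cM_{\Hod,\psi}$ is not biholomorphic over $\CC$ to the twistor family of any hyperk\"ahler manifold.
\item Suppose $\psi$ is not elliptic. Let $s\in\frh$, and let $\sigma=c\tau^\mu$ with $c\in(T^w)^\circ$ and $0\ne\mu\in\xcoch(T)^w$. Then no twistor trivialization of $\sHod$, complete or not, commutes with $\sigma$.
\end{enumerate}
\end{theorem}

The space in (1) is the space $\cM_{\Hod,\psi}$ of the introduction to \cite{BBMY}, so the twistor question asked there has a negative answer as stated. Once the residue is allowed to move, Theorems \ref{th:tw} and \ref{th:no}(2) show that a non-abelian Hodge theory compatible with the modifications at $\infty$ exists exactly when $\psi$ is elliptic.

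We do not know whether a non-elliptic $\psi$ admits a twistor trivialization that commutes with no $\sigma$. For elliptic $\psi$ we do not classify all $s$ for which one exists. The Riemann--Hilbert conjecture of \cite{BBMY} is neither used nor addressed.

\subsection{Relation to earlier results}
The hyperk\"ahler structure on Higgs moduli spaces is due to Hitchin \cite{Hi}, and its twistor description by $\la$-connections to Deligne and Simpson \cite{Si2}. Differentiable triviality of a Hodge family is usually deduced from a relative compactification, as in \cite[\S6]{HT}. That argument needs finite type. In Theorem \ref{th:diff} we instead patch Ehresmann connections along a sequence of tubes, a device of del Hoyo \cite{dH}.

For $\textup{GL}_n$ and unramified irregular type, harmonic metrics and hyperk\"ahler moduli spaces were constructed by Sabbah \cite{Sa} and Biquard--Boalch \cite{BB}. Mochizuki \cite{Mo1} established the correspondence of objects for vector bundles with arbitrary irregular type. Huang--Sun \cite{HS} did so for $G$-bundles in the unramified case. Elliptic elements are always ramified. For closely related ramified spaces in type $A$, Fredrickson--Neitzke \cite{FN} state the existence of a hyperk\"ahler structure as an expectation. Theorem \ref{th:tw} is a statement about moduli spaces, for all simple $G$.

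Its proof borrows several ideas. The smooth description of irregular connections through Borel's lemma is Boalch's \cite{Bo}. The local analysis at $0$ follows Biquard \cite{Bi}. The energy identity is Simpson's \cite{Si1}, and the exhaustion by Dirichlet problems \cite{Do} is as in \cite{Mo2}. The factor $1+|\la|^2$ in the irregular part appears in \cite{Mo1}. Our setting allows two shortcuts: ellipticity gives a Poincar\'e inequality that replaces the usual stability argument, and homogeneity lets us remove the factor $1+|\la|^2$ by a dilation.

The prototype of Theorem \ref{th:no}(2) is the Ooguri--Vafa metric \cite{OV}, which exists only near the singular fiber. Tulli \cite{Tu} described it by framed wild harmonic bundles. For slope one, the introduction to \cite{BBMY2} mentions without proof that the Betti space is diffeomorphic to a lattice quotient of $\cM_\psi$; see Remark \ref{r:free}.

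\section{The Hodge moduli space}

\subsection{Homogeneous elements}
Let $\ip{\cdot,\cdot}$ be the Killing form. Fix a maximal torus and a Borel subgroup $T_0\subset B_0$. Let $\bI_0\subset G\tl{t}$ be the Iwahori subgroup, with pro-unipotent radical $\bI_0^+$, and put $\Fl=G\lr{t}/\bI_0$. Write $\nu=d/m$ in lowest terms.

As in \cite[\S2.2]{BBMY}, there is $\xi\in\xcoch(T_0)$, with $\xi/m$ in the closed standard alcove, such that $\psi$ may be taken regular semisimple of degree $\nu$ for the grading $\deg(e_\alpha t^n)=\alpha(\xi)/m+n$ of $\frg[t,t^{-1}]$.

Put $\tau=t^{-1}=z^m$. Conjugation by $\xi(z)^{-1}$ identifies $G\lr{\tau}$ with the fixed points of $\mu_m$ on $G\lr{z}$, where $\zeta$ acts by $g(z)\mapsto\Ad(\xi(\zeta))g(\zeta z)$. We always use this identification at $\infty$, so all frames, forms and gauge transformations there are $\mu_m$-equivariant. Under it $\psi$ becomes $\overline\psi z^{-d}$ with $\overline\psi\in\frg$ regular semisimple.

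Let $T$ be the centralizer of $\overline\psi$. A generator of $\xi(\mu_m)$ acts on $T$ by the element $w$. Write $\frg=\frt\oplus\frt^\perp$, and denote the components of $x\in\frg$ by $x^{\frt}$ and $x^\perp$. Put
\[
q=-\nu^{-1}\overline\psi z^{-d},\qquad \dd q=\overline\psi z^{-d}\,\dd\tau/\tau,\qquad C_0=(T^w)^\circ .
\]
Let $\bT_1$ be the group of equivariant elements of $T\tl{z}$ that are congruent to $1$ modulo $z$. Let $\bK_\infty\subset G\tl{\tau}$ be generated by $\bT_1$ and the equivariant elements of $G\tl{z}$ that are congruent to $1$ modulo $z^d$.

\subsection{Construction of the family}\label{ss:cons}
The stack $\frX={}_\frh\cM_{\Hod,\psi}$ classifies triples $(\la,\cE,\nb)$. Here $\cE$ is a $G$-bundle on $\PP^1$ with $\bI_0$-level at $0$ and $\bK_\infty$-level at $\infty$, and $\nb$ is a $\la$-connection on $\PP^1\setminus\{0,\infty\}$. In frames compatible with the levels we require
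\[
\nb\in\la\dd+\Lie(\bI_0)\,\dd t/t\ \text{ at }0,\qquad
\nb\in\la\dd+\dd q+\frg\tl{z}\,\dd z/z\ \text{ at }\infty .
\]
Gauge transformations act on connection forms by $g\cdot A=gAg^{-1}-\la\,\dd g\,g^{-1}$. The stack $\frX$ is algebraic and locally of finite type, with affine diagonal. We use the following results from \cite[Theorem 2.8.1, \S2.9, \S2.12, \S3.1]{BBMY}.
\begin{enumerate}
\item[(a)] Let $\cK=[\cK^0\xrightarrow{\nb}\cK^1]$. Here $\cK^0$ consists of the sections of $\Ad(\cE)$ lying in $\Lie\bI_0$ at $0$ and in $\Lie\bK_\infty$ at $\infty$. The sheaf $\cK^1$ consists of the one-forms lying in $\Lie(\bI_0^+)\dd t/t$ at $0$ and in $\frg\tl z\dd z/z$ at $\infty$. Deformations and obstructions relative to $\rho$ are given by $H^1(\PP^1,\cK)$ and $H^2(\PP^1,\cK)$, and the latter vanishes at points of $\cM_\psi$. The form $\Omega$ is the cup product on $H^1$, followed by the Killing form and the trace.
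\item[(b)] The Hitchin map $f:\cM_\psi\to\cA_\psi$ sends a Higgs field to its invariant polynomials. These are polynomials in $t$ of bounded degree that vanish at $t=0$. The map $f$ is flat, and it is proper if $\psi$ is elliptic. Moreover $\dim\cM_\psi=2\dim\Fl_\psi$.
\end{enumerate}

\subsection{Diagonal frames}
A formal frame at $\infty$ is called \emph{diagonal} if in it $\nb\in\la\dd+\dd q+\frt\tl z\,\dd z/z$.

\begin{lemma}\label{l:diag}
Any family of points of $\frX$ has, \'etale locally on the base, a diagonal frame compatible with the $\bK_\infty$-level. Two such frames differ by an element of $\bT_1$.
\end{lemma}
\begin{proof}
Suppose the $\frt^\perp$-part of the connection form begins with $Xz^j\dd z/z$, where $j\ge0$. Choose $Y\in\frt^\perp$ with $m[Y,\overline\psi]=-X$. Then $\exp(Yz^{j+d})\in\bK_\infty$ removes this term, and its other effects have higher order. Iterating gives a diagonal frame.

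Let $g\in\bK_\infty$ relate two diagonal frames, and let $\eta\in\frt$. Then $\Ad(g)\eta$ is horizontal. Its component $x$ in a root space $\frg_\alpha$ satisfies $\la z\pa_zx+(m\alpha(\overline\psi)z^{-d}+\cdots)x=0$, and the lowest order term shows that $x=0$. Hence $g$ normalizes $T$. Since $g\equiv1$ modulo $z$, it lies in $\bT_1$.
\end{proof}

Thus a $\bK_\infty$-level is the same as a $\bT_1$-orbit of diagonal frames. The coefficient of $\dd\tau/\tau$ in a diagonal frame defines a map $\res:\frX\to\frt^w$.

\subsection{Symmetries}\label{ss:sym}
An element $r\in\Gm$ acts on $\frX$ by pulling back along $z\mapsto rz$ and multiplying $\nb$ by $r^d$. The map $\rho$ has weight $d$. The group $T\lr{z}^{\mu_m}$ acts on $\frX$ by changing the diagonal frame and regluing. On $\cM_\psi$ this is the action of \cite[\S3.4]{BBMY}. In particular $T^w$ acts, commuting with $\Gm$, and so does $\tau^\mu=\mu(\tau)$ for $\mu\in\xcoch(T)^w$. For $\sigma=c\tau^\mu$ with $c\in C_0$, the definitions give
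\begin{equation}\label{eq:sym}
\res(\sigma x)=\res(x)-\la\mu,\qquad r(\sigma x)=\mu(r^m)\,\sigma(rx).
\end{equation}

For $\eta\in\frt^w$, let $X_\eta$ be the vector field generating $\theta\mapsto\exp(i\theta\eta)\in C_0$. It is represented by the \v Cech cocycle equal to $i\eta$ on the punctured disk at $\infty$. The cup product of this cocycle with a variation $\dot\nb$ is, up to sign, the residue at $\infty$ of $\ip{i\eta,\dot\nb}$. So there is a constant $c_1\ne0$ such that on every fiber of $\rho$
\begin{equation}\label{eq:mom}
\iota_{X_\eta}\Omega=c_1\,\dd\ip{\eta,\res}.
\end{equation}

\subsection{Separatedness and contraction}

\begin{lemma}\label{l:sep}
The stack $\frX$ is a separated algebraic space.
\end{lemma}
\begin{proof}
It suffices to check the valuative criterion for the diagonal. The automorphism groups are then finite, and they are trivial because they embed in the torsion-free group $\bT_1$.

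Let $\cO$ be a complete discrete valuation ring with algebraically closed residue field and uniformizer $\pi$. Let $g$ be an isomorphism over $\cO[1/\pi]$ between two $\cO$-points of $\frX$. In diagonal frames $g$ lies in $\bT_1(\cO[1/\pi])$. Since $g$ is algebraic on $\PP^1$, the powers of $\pi$ in the denominators of $g$ and $g^{-1}$ are bounded. Hence for each root $\alpha$ the series $\alpha(g)$ is a unit of $\cO\tl z[1/\pi]$, that is, $\pi^k$ times a unit of $\cO\tl z$. Its constant term is $1$, so $k=0$.

Therefore $g$ is regular at the generic point of the special fiber. As $G$ is affine and $\PP^1_\cO$ is normal, $g$ extends to an isomorphism of $G$-bundles on $\PP^1_\cO$. The extension respects the levels and the connections, since these are closed conditions.
\end{proof}

From now on we use the classical topology.

\begin{lemma}\label{l:contr}
For every compact $C\subset\frX$, the set $\{rx:0<r\le1,\ x\in C\}$ is relatively compact. The map $\rho$ is smooth.
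\end{lemma}
\begin{proof}
We use the uniformization from \cite[\S3.1]{BBMY}. Let $\cN$ be the closed subspace of triples
\[
(\la,g\bI_0,\vartheta)\in\CC\times\Fl\times\frg[t,t^{-1}]_{\le0}
\]
such that the gauge transform of $\la\dd+(\psi+\vartheta)\dd\tau/\tau$ by $g^{-1}$ lies in $\la\dd+\Lie(\bI_0)\dd t/t$. There is a $\Gm$-equivariant map $\cN\to\frX$, and $\Gm$ acts on $\la$ and $\vartheta$ with positive weights.

This map has sections \'etale locally. Indeed, a family of $G$-bundles is \'etale locally trivial on $\PP^1\setminus\{0\}$ by \cite[Theorem 3]{DS}. The trivialization can be made compatible with the level at $\infty$, because products of root subgroups give local sections of $G[\tau]\to G(\CC[\tau]/\tau^n)$.

Hence $C$ is contained in the image of a compact subset of $\cN\cap(\CC\times\Fl'\times\Theta)$, where $\Fl'\subset\Fl$ is a $\Gm$-stable projective subscheme and $\Theta$ is a finite-dimensional graded subspace. For $0<r\le1$ the coordinates $\la$ and $\vartheta$ stay bounded. This proves the first claim.

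The non-smooth locus of $\rho$ is closed and $\Gm$-stable. If it were non-empty, it would meet $\cM_\psi$ by the first claim. This contradicts \S\ref{ss:cons}(a).
\end{proof}

\subsection{Proof of Theorem \ref{th:diff}}

\sss{The situation}\label{sss:sit}
Let $\rho:X\to V$ be a submersion from a manifold to a Euclidean space, and let $X_0=\rho^{-1}(0)$. Let $H$ be a compact Lie group acting orthogonally on $V$. Suppose that $\RR_{>0}\times H$ acts on $X$ and that:
\begin{enumerate}
\item $\rho$ is $H$-equivariant, and $\rho(rx)=r^d\rho(x)$ for $r>0$, where $d>0$;
\item for every compact $C\subset X$, the set $\{rx:0<r\le1,\ x\in C\}$ is relatively compact.
\end{enumerate}
By Lemmas \ref{l:sep} and \ref{l:contr}, these conditions hold for $X=\frX$ and $H=S^1\times T^w_c$. So Theorem \ref{th:diff} follows from the next statement.

\begin{prop}
In the situation of \S\ref{sss:sit} there is an $H$-equivariant diffeomorphism $X_0\times V\to X$ over $V$ which is the identity on $X_0$.
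\end{prop}
\begin{proof}
All Ehresmann connections below are $H$-invariant. For a connection $\cH$, let $j_\cH(x,v)$ be the endpoint of the horizontal lift of the segment $[0,v]$ starting at $x\in X_0$, when this lift exists. Then $j_\cH$ is an equivariant open embedding of an open subset of $X_0\times V$. Its inverse is transport back along the segment. It suffices to find $\cH$ for which these transports always exist, in both directions.

Let $B_R\subset V$ be the closed ball of radius $R$. A \emph{tube} of radius $R$ is a set $j_\cH(L\times B_R)$, where $L\subset X_0$ is compact and $H$-stable and $j_\cH$ is defined on $L\times B_R$. Its \emph{wall} is $j_\cH(\pa L\times B_R)$.

We claim that every compact $C\subset X$ lies in the interior of a tube of arbitrarily large radius. Choose $R$ so that $\rho(C)$ lies in the interior of $B_R$, and choose any connection $\cH$. Let $C'$ be the closure of the set in (2), and let $C''$ be a compact $H$-stable neighborhood of $C'$. There is $\epsilon>0$ such that transport along any segment of length at most $\epsilon$ exists from every point of $C''$, and carries $C'$ into the interior of $C''$. Take $r\le1$ with $r^dR\le\epsilon$. Then $rC$ lies in the interior of $j_\cH((C''\cap X_0)\times B_{r^dR})$. Applying $r^{-1}$, we see that $C$ lies in the interior of a tube of radius $R$ for the connection $r^*\cH$. This proves the claim.

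Now choose tubes $K_n$ exhausting $X$, with radii $R_n\to\infty$ and connections $\cH_n$, such that $K_n$ lies in the interior of $K_{n+1}$. Their walls $W_n$ form a locally finite family of disjoint compact sets. Connections form an affine space, so a partition of unity gives a connection $\cH$ that agrees with $\cH_n$ near $W_n$ for every $n$.

Consider an $\cH$-horizontal lift of a radial segment in $B_{R_n}$ that starts in $K_n$. To leave $K_n$ it must meet $W_n$. But $W_n$ is a union of $\cH_n$-horizontal lifts of radii, so by uniqueness a lift that meets $W_n$ stays in it. The lift therefore remains in the compact set $K_n$, and it exists along the whole segment.
\end{proof}

\section{The twistor family in the elliptic case}

In this section $\frt^w=0$, and $s$ lies in the open alcove. We write $\cM_\la$ for the fiber of $\sHod$ over $\la$.

Choose a maximal compact subgroup $U\subset G$ containing $\xi(\mu_m)$ and the compact form of $T$. Let $x\mapsto x^*$ be the antilinear involution of $\frg$ equal to $-1$ on $\Lie U$, and put $(x,y)=\ip{x,y^*}$. After conjugating $\bI_0$, we may assume that it comes from a Borel subgroup containing $T$. Then $s\in\frt$ and $s^*=s$. Fix $\delta$ with
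\[
0<\delta<\delta_1:=\min\{|\alpha(s)+n|:\alpha\text{ a root},\ n\in\ZZ\}<1 .
\]
We write $t=e^{x+i\theta}$, and call $\dd x^2+\dd\theta^2$ the cylinder metric.

\subsection{A smooth description of $\cM_\la$}

\sss{Admissible forms}
Consider smooth $U$-bundles on $\CC^\times$ with a frame near $0$ and an equivariant frame on the $z$-cover near $\infty$. In each isomorphism class we fix one such bundle whose transition function between the two frames depends only on $\arg t$. Positive dilations of $t$ then lift to the bundle and preserve both frames.

A smooth form with values in the complexified adjoint bundle is \emph{admissible} if the following conditions hold.
\begin{itemize}
\item Near $0$ it is $O(|t|^\delta)$, with all derivatives, in the cylinder metric. For functions we allow an added constant in $\frt$.
\item Near $\infty$ it extends smoothly to $z=0$, and its $\frt^\perp$-part vanishes to infinite order there.
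\end{itemize}
Since $\frt^w=0$, admissible functions vanish at $\infty$. A $G$-valued gauge transformation is admissible if it has the form $c\exp(\eta)$ near $0$ and $\exp(\eta)$ near $\infty$, with $c\in T$ and $\eta$ admissible. Smoothness of families refers to the Fr\'echet topology on admissible forms.

Fix a unitary connection $A_0$ and a $(1,0)$-form $\Phi_0$ such that $(A_0,\Phi_0)=(is\,\dd\theta,0)$ near $0$ and $(A_0,\Phi_0)=(0,\dd q)$ near $\infty$. A \emph{configuration} is a pair $(A,\Phi)$ of the same kind that differs from $(A_0,\Phi_0)$ by admissible forms. Put
\[
D_\la(A,\Phi)=(\bar\pa_A+\la\Phi^*)+(\la\pa_A+\Phi).
\]
For fixed $\la$, this is a bijection from configurations to the operators that differ from $D_\la(A_0,\Phi_0)$ by an admissible one-form. We call these \emph{$\la$-operators}. Admissible gauge transformations act on them. A $\la$-operator $D$ is \emph{flat} if $D^2=0$.

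\sss{Normalization}
Let $\chi$ be a radial cutoff function supported near $\infty$ and equal to $1$ close to $\infty$. Let $\dil_c$ be the dilation $z\mapsto cz$. For a $\la$-operator $D$ put
\begin{equation}\label{eq:norm}
\wt D=\dil_c^*(g_\la\cdot D),\qquad g_\la=\exp\big(\chi(\la q^*-\bar\la q)\big),\qquad c=(1+|\la|^2)^{1/d}.
\end{equation}
The transformation $g_\la$ is unitary and $T$-valued, and its derivatives grow polynomially. So $\Ad(g_\la)$ preserves admissibility. Near $\infty$ it turns $\bar\pa+\la\dd q^*+\la\pa+\dd q$ into $\bar\pa+\la\pa+(1+|\la|^2)\dd q$, and the dilation removes the factor $1+|\la|^2$. Thus $D\mapsto\wt D$ is a bijection onto the operators $\bar\pa_{A_0}+\la\pa_{A_0}+\Phi_0+(\text{admissible})$. It respects gauge equivalence, and it and its inverse preserve smooth families.

\begin{lemma}\label{l:dict}
\begin{enumerate}
\item A flat $\la$-operator $D$ determines a point $[D]\in\cM_\la$. This identifies $\cM_\la$ with the set of admissible gauge classes of flat $\la$-operators.
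\item A smooth family of flat operators, with $\la$ allowed to vary, gives a smooth map to $\sHod$. Its differential depends complex linearly on the variation of $(\la,\wt D)$. Locally on $\sHod$, the identity map arises from such a family.
\item The tangent space $T_{[D]}\cM_\la$ is the first cohomology of the complex of admissible forms with differential $D$. On it, $\Omega(v_1,v_2)$ is a fixed nonzero multiple of $\int\ip{v_1\wedge v_2}$.
\end{enumerate}
\end{lemma}
\begin{proof}
The operator $\wt D$ defines a holomorphic bundle with a $\la$-connection on $\CC^\times$. We extend it over the two punctures.

Near $0$, the kernel of $\bar\pa_{A_0}$ is spanned by the functions $|t|^{\alpha(s)}t^ne_\alpha$ and $t^n\frt$. None of these has growth exponent $\delta$. So $\bar\pa_{A_0}$ has a bounded right inverse on the H\"older spaces of a half-cylinder with weight $|t|^\delta$. On a small punctured disk, the contraction mapping principle then gives an admissible gauge transformation taking the $(0,1)$-part of $\wt D$ to $\bar\pa_{A_0}$ (compare \cite{Bi}). Composing with $|t|^{-s}$ gives a holomorphic frame.

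Because $s$ lies in the open alcove, the conjugate of a holomorphic loop by $|t|^s$ is admissible exactly when the loop lies in $\bI_0$. Likewise, the conjugate of a holomorphic one-form is admissible exactly when the form lies in $\Lie(\bI_0^+)\dd t/t$. So our frame is unique up to $\bI_0$, and in it the connection lies in $\la\dd+(\la s+\Lie\bI_0^+)\dd t/t$. Conversely, $|t|^s$ turns such a connection into admissible data.

Near $\infty$, the $(0,1)$-part of $\wt D$ is smooth on the $z$-disk, so the holomorphic bundle extends. The Taylor series of this part is $\frt$-valued. Hence it can be gauged away by a $T$-valued formal series in $z,\bar z$ with constant term $1$, unique up to $\bT_1$. The result is a diagonal frame. Conversely, by Borel's lemma a diagonal frame is the Taylor series of a smooth equivariant frame. In that frame the data are admissible; the $\frt$-part has no residue because $\frt^w=0$. By Lemma \ref{l:diag}, isomorphisms correspond to admissible gauge transformations. Together with GAGA, this proves (1).

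For (2), the level at $\infty$ involves only a finite jet of the diagonal frame. This jet, the frame at $0$, and local holomorphic frames elsewhere are obtained by solving $\bar\pa$-equations. They can be chosen to depend smoothly on parameters, with first variation complex linear in the variation of the operator. The same then holds for the transition functions and connection forms, which gives the first two claims. The last claim follows from Borel's lemma with parameters.

For (3), let $\cK'$ be the complex of sheaves on $\PP^1$ given by admissible forms near $0$ and by the Dolbeault resolution of $\cK$ elsewhere. By the right inverse above, it is a soft resolution of $\cK$. Since $\frt^w=0$, near $\infty$ the sheaves $\cK^0$ and $\cK^1$ are the invariants in the lattices $\frt\oplus z^d\frt^\perp$ and $(\frt\oplus z^{-1}\frt^\perp)\dd z$. So the admissible forms are a soft subcomplex of $\cK'$, and the quotient consists of $\frt^\perp$-valued Taylor series at $z=0$. This quotient is acyclic. Indeed, the $(1,0)$-part of the differential,
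\[
z^d\,\frt^\perp\tl{z,\bar z}\to z^{-1}\frt^\perp\tl{z,\bar z}\,\dd z,
\]
has the invertible leading term $\ad(\dd q)$. Finally, the wedge product and the Killing form map $\cK'\otimes\cK'$ to currents on $\PP^1$; the decay at $0$ excludes delta masses. This pairing computes the cup product, and the trace is integration.
\end{proof}

\subsection{Harmonic operators}
In a local coordinate $u$, write $D=D_1\dd\bar u+D_2\dd u$, with $D_1=\pa_{\bar u}+b$ and $D_2=\la\pa_u+a$. Put
\[
D_1^*=-\pa_u+b^*,\qquad D_2^*=-\bar\la\pa_{\bar u}+a^*,\qquad K(D)=\sum_i[D_i,D_i^*].
\]
Multiplied by the area form of $u$, the quantity $K(D)$ is a globally defined admissible Hermitian two-form. The operators $D_i,D_i^*$ act on sections of the adjoint bundle by commutators.

For $D=D_\la(A,\Phi)$, put $\frc=\nb^A_{\bar u}\Phi_u$ and $\frr=[\nb^A_u,\nb^A_{\bar u}]+[\Phi_u,\Phi_u^*]$. Then
\[
[D_1,D_2]=\frc-\la\frr-\la^2\frc^*,\qquad K(D)=(1-|\la|^2)\frr+2\bar\la\frc+2\la\frc^* .
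\]
We call $D$ \emph{harmonic} if it is flat and $K(D)=0$. For every $\la$, this is equivalent to Hitchin's equations $\frc=\frr=0$.

For Hermitian $\ga$ put $D^\ga=e^{\ga/2}De^{-\ga/2}$. Let $\Psi(y)=(1-e^{-y})/y$, so that $\Psi(0)=1$ and $\Psi(y)\ge1/(1+|y|)$. Then
\begin{equation}\label{eq:E}
E(\ga):=e^{-\ga/2}K(D^\ga)e^{\ga/2}=K(D)+\sum_iD_i\big(\Psi(\ad\ga)D_i^*\ga\big).
\end{equation}
Pairing with $\ga$ gives Simpson's identity
\begin{equation}\label{eq:Si}
(K(D^\ga)-K(D),\ga)=-\tfrac12(1+|\la|^2)\pa_u\pa_{\bar u}|\ga|^2+\sum_i\big(\Psi(\ad\ga)D_i^*\ga,D_i^*\ga\big).
\end{equation}
Keeping only the component along $\ga$ in the last sum, we obtain, in the weak sense,
\begin{equation}\label{eq:sub}
(1+|\la|^2)\,\pa_u\pa_{\bar u}|\ga|\ge-|K(D)|-|K(D^\ga)| .
\end{equation}
Also, for Hermitian $\ga$,
\[
|D\ga|^2:=\sum_i|D_i^*\ga|^2=(1+|\la|^2)\big(|\nb^A_{\bar u}\ga|^2+|[\Phi_u,\ga]|^2\big).
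\]

The next lemma is where ellipticity is essential.

\begin{lemma}\label{l:Poin}
For each $\la$-operator $D$ there are $x_0$ and $C$ such that, for all Hermitian $\ga$ and on every circle $x=\textup{const}\ge x_0$, we have $\int|\ga|^2\dd\theta\le C\int|D\ga|^2\dd\theta$ in the cylinder metric.
\end{lemma}
\begin{proof}
Work on the $z$-cover, where $A$ and $\Phi-\dd q$ are $O(|z|)$ in the cylinder metric. Since $\overline\psi$ is regular, $[\dd q,\ga]$ controls $\ga^\perp$. The mean of $\ga^\frt$ over the circle lies in $\frt^w=0$, so $\pa_\theta\ga^\frt$ controls $\ga^\frt$ in $L^2$. For small $|z|$ the error terms can be absorbed.
\end{proof}

\subsection{Existence of harmonic metrics}

\begin{prop}\label{p:harm}
\begin{enumerate}
\item For every flat $\la$-operator $D$ there is a unique admissible Hermitian $\ga$ such that $D^\ga$ is harmonic.
\item If $D$ is harmonic, then $L=\sum_iD_iD_i^*=\sum_iD_i^*D_i$ is a bijection from admissible functions to admissible two-forms.
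\item In (1), $\ga$ depends smoothly on $(\la,D)$ in smooth families.
\end{enumerate}
\end{prop}

We quote two results on Hermitian Yang--Mills metrics, meaning metrics of zero mean curvature.
\begin{itemize}
\item A holomorphic vector bundle on a compact K\"ahler manifold with non-empty boundary has a unique such metric with given boundary values. It is the limit of the heat flow \cite[Theorem 1]{Do}.
\item In a holomorphic frame on a ball, bounds on such a metric and its inverse give interior $C^{1,a}$ bounds \cite[Proposition 1]{BS}. Bounds on all higher derivatives then follow from Schauder theory.
\end{itemize}
These apply to our equation by dimensional reduction. Take the product with a flat two-torus with coordinate $u'$, and use the flat K\"ahler structure whose $(0,1)$-vectors are $\pa_{\bar u}+\la\pa_{u'}$ and $\la\pa_u-\pa_{\bar u'}$. A flat $D$ defines a holomorphic structure on the pullback of the adjoint bundle, and the mean curvature is a multiple of $K(D)$.

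\sss{Uniqueness}\label{sss:uniq}
Suppose $D$ and $D^\ga$ are both harmonic. By \eqref{eq:sub}, $|\ga|$ is a bounded subharmonic function on $\CC^\times$, hence constant. It vanishes at $\infty$, so $\ga=0$. Every admissible gauge transformation is a unitary one times some $e^{\ga/2}$ with $\ga$ admissible. Therefore an admissible gauge orbit contains at most one unitary orbit of harmonic operators. This gives the uniqueness in (1).

\sss{A uniform bound}\label{sss:C0}
Solve the Dirichlet problem on $\{|x|\le R\}$ times the torus, with the given metric as boundary value. The solution is invariant under the torus, by uniqueness. It is compatible with the $G$-structure, because the heat flow preserves reductions to $G$. So we obtain a Hermitian $\ga_R$ with $K(D^{\ga_R})=0$ that vanishes on $|x|=R$.

Let $p=|\ga_R|$, extended by zero, and let $S=\sup p$. The constants below do not depend on $R$. By \eqref{eq:sub}, $\Delta p\ge-Ce^{-\epsilon|x|}$ on the whole cylinder, for some $\epsilon>0$. The maximum principle for $p+C\epsilon^{-2}e^{-\epsilon|x|}$ on each half-cylinder shows that $p\ge S-C$ at some point of the circle $x=0$. The weak Harnack inequality for the nonnegative function $S-p$ then gives $\int_{|x|\le\ell}(S-p)\le C_\ell$ for every $\ell$. Since $p^2\ge S^2-2S(S-p)$, we get
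\begin{equation}\label{eq:low}
\int_{x\ge x_0}p^2\ge2\pi(\ell-x_0)S^2-2C_\ell S .
\end{equation}

On the other hand, integrate \eqref{eq:Si} over $|x|\le R$. The boundary term vanishes, and $\Psi(\ad\ga_R)\ge1/(1+CS)$. Hence $\int|D\ga_R|^2\le C(1+S)^2$. By Lemma \ref{l:Poin},
\[
\int_{x\ge x_0}p^2\le C'(1+S)^2,
\]
where $C'$ does not depend on $\ell$. Taking $2\pi(\ell-x_0)>C'$ in \eqref{eq:low}, we see that $S$ is bounded.

By the interior estimates, a subsequence of the $\ga_R$ converges to a smooth bounded $\ga$ with $K(D^\ga)=0$ and $\int|D\ga|^2<\infty$.

\sss{The ends}\label{sss:ends}
From now on we use the flat metric $|\dd u|^2$ on each end, with $u=\log t$ at $0$ and $u=z^{-d}$ at $\infty$. In these metrics the coefficients of $D$ are bounded with all derivatives. Define a weight $\varrho$ by $\varrho=|t|^\delta$ at $0$ and $\varrho=|z|^N$ at $\infty$, where $N$ is arbitrary.

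Let $L_0$ be the operator $\sum D_iD_i^*$ for $D_\la(A_0,\Phi_0)$. On the root space $\frg_\alpha$, the operator $(1+|\la|^2)^{-1}L_0$ equals
\[
-\tfrac14\big(\pa_x^2+(\pa_\theta+i\alpha(s))^2\big)\ \text{ at }0,\qquad
-\pa_u\pa_{\bar u}+|\alpha(\overline\psi)/\nu|^2\ \text{ at }\infty .
\]

\begin{lemma}\label{l:decay}
Let $\eta$ be a $\frt^\perp$-valued function on an end, bounded in $C^{k+2,1/2}$. Let $Q$ be an operator of order at most $2$ whose coefficients tend to $0$ in $C^{k,1/2}$. If $(L_0+Q)\eta\in\varrho\,C^{k,1/2}$, then $\eta\in\varrho\,C^{k+2,1/2}$.
\end{lemma}
\begin{proof}
Consider a solution of $L_0\eta'=0$ on the $\ell$-neighborhood of a circle at the end $0$, or of a point at the end $\infty$. Near the center it is bounded by $Ce^{-c\ell}$ times its supremum. At $0$ this holds with $c=\delta_1$, by Fourier series. At $\infty$ it holds for some $c>0$, by the maximum principle.

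Let $y$ be the distance along the end, and let $n(y)$ be the supremum of the $C^{k+2,1/2}$-norms of $\eta$ on unit balls beyond $y$. Compare $\eta$ with the solution $\eta'$ that has the same boundary values. The Schauder estimates give
\[
n(y+\ell+1)\le\big(Ce^{-c\ell}+o(1)\big)\,n(y)+C_\ell\,\varrho(y)\qquad(y\to\infty).
\]
The weight $\varrho$ is a multiple of $e^{-\delta y}$ with $\delta<\delta_1$ at $0$, and is comparable to a power of $y$ at $\infty$. Fixing $\ell$ large and iterating gives $n(y)=O(\varrho(y))$.
\end{proof}

We now show that the solution $\ga$ of \S\ref{sss:C0} is admissible. By the interior estimates, all its derivatives are bounded on both ends.

At $\infty$, Lemma \ref{l:Poin} shows that $\ga$ is square integrable on the cylinder. By \eqref{eq:sub} and the mean value inequality, $\ga\to0$. By interpolation, all its derivatives tend to $0$.

At $0$, finiteness of the energy shows in the same way that $\nb^{A_0}\ga\to0$ with all derivatives. Since $\alpha(s)\notin\ZZ$ for every root, it follows that $\ga^\perp\to0$.

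On either end, the off-diagonal coefficients of $D$ are $O(\varrho)$. So \eqref{eq:E} gives
\[
E(\ga^\frt)=K(D)^\frt-(1+|\la|^2)\pa_u\pa_{\bar u}\ga^\frt+O(\varrho).
\]
Integrating the derivative of $E$ along the segment from $\ga^\frt$ to $\ga$ gives
\[
-E(\ga^\frt)=E(\ga)-E(\ga^\frt)=\Psi(\ad\ga^\frt)(L_0+Q)\ga^\perp,
\]
where $Q$ has order at most $2$ and its coefficients tend to $0$. These estimates hold with all derivatives. The operator $\Psi(\ad\ga^\frt)$ has bounded inverse, preserves $\frt^\perp$, and is the identity on $\frt$.

Projecting to $\frt^\perp$ and applying Lemma \ref{l:decay}, we get $\ga^\perp=O(\varrho)$ with all derivatives, for every $N$. Projecting to $\frt$ now gives
\[
(1+|\la|^2)\pa_u\pa_{\bar u}\ga^\frt=K(D)^\frt+O(\varrho).
\]
Recall that $\ga^\frt$ is bounded. At $0$ this equation shows that $\ga^\frt$ is a constant plus $O(|t|^\delta)$. At $\infty$ it shows that $\pa_z\pa_{\bar z}\ga^\frt$ extends smoothly to $z=0$, and hence so does $\ga^\frt$. This proves Proposition \ref{p:harm}(1).

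\sss{The linearization}
Fix $k$, and take $N=(d+1)(k+3)$. We define two Banach spaces.
\begin{itemize}
\item The space $\cB$ consists of Hermitian sections $\ga$ of class $C^{k+2,1/2}$ such that $\ga^\perp\in\varrho\,C^{k+2,1/2}$ on both ends, $\ga^\frt\in\frt+\varrho\,C^{k+2,1/2}$ at $0$, and $\ga^\frt$ is of class $C^{k+2,1/2}$ on the $z$-disk.
\item The space $\cB'$ consists of Hermitian two-forms of class $C^{k,1/2}$ that lie in $\varrho\,C^{k,1/2}$ on both ends, except that at $\infty$ the $\frt$-part is only required to be of class $C^{k,1/2}$ on the $z$-disk.
\end{itemize}
Intersecting over $k$ recovers the admissible Hermitian sections and two-forms.

The map $\ga\mapsto K(D^\ga)$ is smooth from $\cB$ to $\cB'$, jointly in the parameters of a smooth family of $D$. The only point to check is the $\frt$-part at $\infty$. Apart from $K(D)^\frt$, a multiple of $\pa\bar\pa\ga^\frt$, and terms whose coefficients vanish to infinite order, it consists of terms containing at least two factors $\ga^\perp$. These lie in $|z|^{2N}C^{k,1/2}$, and by the choice of $N$ they are of class $C^{k,1/2}$ on the $z$-disk.

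If $D$ is harmonic, the derivative of this map at $\ga=0$ is $L$. We claim that $L:\cB\to\cB'$ is bijective. The linear form of \eqref{eq:Si} is
\[
(L\ga,\ga)=-\tfrac12(1+|\la|^2)\pa_u\pa_{\bar u}|\ga|^2+|D\ga|^2,
\]
and it implies $(1+|\la|^2)\pa_u\pa_{\bar u}|\ga|\ge-|L\ga|$. So $L$ is injective, as in \S\ref{sss:uniq}.

Given $h\in\cB'$, the Dirichlet problems $L\ga_R=h$ on $|x|\le R$ are solvable because $L$ is positive. The argument of \S\ref{sss:C0}, with $\Psi=1$ and with $-h$ in place of $K(D)$, bounds the $\ga_R$ uniformly. The Schauder estimates give a solution $\ga$ of $L\ga=h$ that is bounded in $C^{k+2,1/2}$. Its off-diagonal part satisfies the hypotheses of Lemma \ref{l:decay}. The equation for the diagonal part then shows, as in \S\ref{sss:ends}, that $\ga\in\cB$. This proves the claim.

Varying $k$ and complexifying gives Proposition \ref{p:harm}(2). For (3), fix a parameter value, and apply one gauge transformation to the whole family so that $D$ is harmonic at that value. The implicit function theorem gives a smooth family of solutions in $\cB$. By the argument of \S\ref{sss:uniq}, these coincide with the solutions in (1). As $k$ is arbitrary, (3) follows. \qed

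\subsection{Proof of Theorem \ref{th:tw}}

\sss{The diffeomorphism}
By Lemma \ref{l:dict} and Proposition \ref{p:harm}, for each $\la$ the map $(A,\Phi)\mapsto[D_\la(A,\Phi)]$ is a bijection from unitary gauge classes of solutions of Hitchin's equations to $\cM_\la$. Define a bijection
\[
F:\cM_\psi\times\CC\to\sHod,\qquad F\big([D_0(A,\Phi)],\la\big)=[D_\la(A,\Phi)].
\]
Locally, each of $F$ and $F^{-1}$ is computed in three steps: choose a smooth family of flat operators, make it harmonic, and take the class of the operator for the other value of $\la$. Each step is smooth, by Lemma \ref{l:dict}(2) and Proposition \ref{p:harm}(3). So $F$ is a diffeomorphism.

The group $T^w\subset U$ acts on solutions by changing the frame at $\infty$. An element $r\in S^1$ acts by pulling back along $z\mapsto rz$ and multiplying $\Phi$ by $r^d$. These actions commute with \eqref{eq:norm}, so $F$ is equivariant.

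\sss{The metric}
For a variation $v$ of a solution, write $\beta=\dot A_{\bar u}$ and $\phi=\dot\Phi_u$. The corresponding variation of $D_\la$ is
\[
v_\la=(\beta+\la\phi^*)\dd\bar u+(\phi-\la\beta^*)\dd u .
\]
On admissible variations consider the forms
\[
h(v_1,v_2)=\int(\beta_1,\beta_2)+(\phi_1,\phi_2),\qquad
\varpi(v_1,v_2)=-i\int\ip{\beta_1,\phi_2}-\ip{\beta_2,\phi_1},
\]
and put $\omega=-\operatorname{Im}h$. Together with the metric $\operatorname{Re}h$, these define the standard flat hyperk\"ahler structure. Its complex structure $I_\la$ is multiplication of $v_\la$ by $i$. Expanding, we find that $\int\ip{v_{1,\la}\wedge v_{2,\la}}$ is a fixed multiple of $(\varpi+2\la\omega-\la^2\overline\varpi)(v_1,v_2)$.

Let $\cH$ be the space of admissible solutions of the linearized Hitchin equations that are orthogonal to the unitary gauge directions. For any $\la$, it is the space defined by $D_\la v_\la=0$ and $D_\la^*v_\la=0$. Indeed, the Hermitian part of $D_\la^*v_\la$ is $-\frac12$ times the variation of $K$, and the anti-Hermitian part expresses the orthogonality. So $\cH$ is stable under every $I_\la$.

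By Proposition \ref{p:harm}(2) and Lemma \ref{l:dict}(3), the map $v\mapsto v_\la$ identifies $\cH$ with the tangent space of $\cM_\la$. Under these identifications the differential of $F_\la$ is the identity of $\cH$. Thus $\cM_\psi$ acquires an almost hyperk\"ahler structure, each $F_\la$ is $I_\la$-holomorphic, and
\[
F_\la^*\Omega=\kappa(\varpi+2\la\omega-\la^2\overline\varpi).
\]
The forms $\omega$ and $\varpi$ are closed, since locally they are pulled back from constant forms on the affine space of configurations. By \cite[Lemma 6.8]{Hi}, the structure is hyperk\"ahler.

\sss{The twistor lines}
To see that $F$ is biholomorphic, it remains to show that $\la\mapsto[D_\la(A,\Phi)]$ is holomorphic for each solution. By continuity we may assume $\la\ne0$.

The flat connection $\dd+A+\la^{-1}\Phi+\la\Phi^*$ is holomorphic in $\la$. Let $\dd+\mathsf A$ be its transform by $g_\la$. Then $\wt D_\la$ corresponds to the flat connection $\dil_c^*(\dd+\mathsf A)$. We differentiate the latter with respect to $\bar\la$.

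The variation of $g_\la$ contributes $\dd_{\mathsf A}(\chi q)$. Let $Z=z\pa_z+\bar z\pa_{\bar z}$. By flatness, the Lie derivative of $\mathsf A$ along $Z$ is $\dd_{\mathsf A}(\iota_Z\mathsf A)$. Hence
\[
\pa_{\bar\la}\,\dil_c^*\mathsf A=\dil_c^*(\dd_{\mathsf A}\eta),\qquad
\eta=\chi q+\frac{\la}{d\,(1+|\la|^2)}\,\iota_Z\mathsf A .
\]
Near $\infty$ we have $\mathsf A=\la^{-1}(1+|\la|^2)\dd q+(\text{admissible})$ and $\iota_Z\dd q=-d\cdot q$. So the singular terms of $\eta$ cancel. Near $0$ we have $\iota_Z\dd\theta=0$. Therefore $\eta$ is admissible, and the $\bar\la$-derivative is an infinitesimal gauge transformation. By Lemma \ref{l:dict}(2) and (3), the curve is holomorphic.

\sss{Completeness}
Fix a compact annulus in $\CC^\times$. The $L^2$-norm of $\Phi$ on it is gauge invariant, and is a Lipschitz function on $\cM_\psi$ for our metric. So it is bounded along any path of finite length.

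Let $P$ be an invariant polynomial of degree $e$. Then $|P(\Phi)|^{2/e}\le C|\Phi|^2$ is bounded in $L^1$ on the annulus. Since $P(\Phi)$ lies in a fixed finite-dimensional space of polynomials, it stays bounded. Thus the Hitchin map is bounded along the path. It is proper by \S\ref{ss:cons}(b), so the path stays in a compact set. Hence the metric is complete. \qed

\section{Obstructions to a twistor trivialization}

\subsection{Proof of Theorem \ref{th:no}(1)}

\begin{lemma}\label{l:curve}
If $\dim\cM_\psi>0$, there is a holomorphic map $\PP^1\times\CC^\times\to{}_0\cM_{\Hod,\psi}$ over $\CC^\times$ that is injective on each fiber.
\end{lemma}
\begin{proof}
For $g\bI_0\in\Fl_\psi$, let $e(g)$ be the reduction of $\Ad(g^{-1})\psi$ modulo $t$. It is nilpotent.

Suppose that $e(g)$ is regular for all $g$. Then $\Fl_\psi$ maps bijectively to the regular locus of the Springer fiber in the affine Grassmannian. That locus is a torsor under a quotient of the loop group of the centralizer of $\psi$ \cite[Lemme 3.3.1]{Ngo}, so its reduced components are affine. Since $\Fl_\psi$ is ind-projective, it has dimension $0$. This contradicts \S\ref{ss:cons}(b).

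So the locus where $e(g)$ is not regular is non-empty. It is closed and $\Gm$-stable, and hence contains a fixed point. By \cite[\S2.15.2]{BBMY}, a fixed point is represented by $g=l\,t^{\mu}n$. Here $\mu\in\xcoch(T_0)$, $n\in N_G(T_0)$, and $l$ lies in the connected group with Lie algebra $\frg[t,t^{-1}]_0$. Then $\vartheta=t(\pa_tg)g^{-1}$ has degree $0$. So $(\la,g\bI_0,\la\vartheta)$ is a point of the space $\cN$ from the proof of Lemma \ref{l:contr}. In the frame $g$ its connection is
\[
\la\dd-\Ad(g^{-1})\psi\,\dd t/t,
\]
which has residue $-e(g)$ at $0$.

The Springer fiber of $e(g)$ contains a projective line. Moving the Borel reduction at $0$ along this line gives the required map. For $\la\ne0$, an automorphism of $(\cE,\nb)$ that preserves the level at $\infty$ is a horizontal element of $\bT_1$, and so is trivial. Hence distinct reductions give distinct points.
\end{proof}

Suppose that ${}_0\cM_{\Hod,\psi}$ is the twistor family of a hyperk\"ahler manifold $M$. The curves in Lemma \ref{l:curve} all have the same class in $H_2(M)$. On a nonconstant compact $I_\la$-holomorphic curve, the K\"ahler form of $I_\la$ has positive integral, and the holomorphic symplectic form of $I_\la$ has integral zero. So the vector of periods of $(\omega_I,\omega_J,\omega_K)$ is a positive multiple of the point of $S^2$ corresponding to $\la$. This can hold for at most one $\la$, a contradiction. \qed

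\subsection{Proof of Theorem \ref{th:no}(2)}
Let $\fra=\xcoch(C_0)\otimes\RR$, and let $C_{0,c}$ be the compact form of $C_0$. Suppose that $F$ is a twistor trivialization commuting with $\sigma=c\tau^\mu$. We construct a moment map that $\sigma$ translates in a fixed direction. We then find a Hitchin fiber on which $\sigma$ moves points in the opposite direction.

\begin{lemma}\label{l:mm}
There are a $C_{0,c}$-invariant K\"ahler form $\omega^\av$ on $\cM_\psi$, a smooth map $\frm:\cM_\psi\to\frt^w$, and $\kappa_1\in\CC^\times$, such that
\[
\iota_{X_\eta}\omega^\av=\dd\ip{\eta,\frm}\quad(\eta\in\fra),\qquad \frm(\sigma x)=\frm(x)+\kappa_1\mu .
\]
\end{lemma}
\begin{proof}
Let $F'$ be the trivialization of $\sHod$ obtained by restricting the one in Theorem \ref{th:diff}. It commutes with $C_{0,c}$. Write $F_\la=F'_\la\circ\varphi_\la$, where $\varphi_0$ is the identity. Taking $\pa_\la$ at $\la=0$, define
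\[
W=\pa_\la\varphi_\la,\qquad \omega'=\pa_\la(F'^{*}_\la\Omega),\qquad
y'=\pa_\la(\res\circ F'_\la),\qquad y=\pa_\la(\res\circ F_\la).
\]
Here $W$ is a complex vector field. Then $2\kappa\omega=\omega'+\mathcal L_W\Omega$ and $y=y'+W(\res)$. The form $\omega'$ and the map $y'$ are $C_{0,c}$-invariant, and $\iota_{X_\eta}\omega'=c_1\dd\ip{\eta,y'}$ by \eqref{eq:mom}.

Average over $C_{0,c}$. The form $\omega^\av$ is K\"ahler, and
\[
2\kappa\omega^\av=\omega'+\mathcal L_{W^\av}\Omega,\qquad y^\av=y'+W^\av(\res).
\]
Since $W^\av$ commutes with $X_\eta$, \eqref{eq:mom} gives $2\kappa\,\iota_{X_\eta}\omega^\av=c_1\dd\ip{\eta,y^\av}$.

Because $F$ commutes with $\sigma$, \eqref{eq:sym} gives $y(\sigma x)=y(x)-\mu$. The same holds for $y^\av$, as $\sigma$ commutes with $C_0$. Take $\frm=c_1y^\av/2\kappa$.
\end{proof}

\begin{lemma}\label{l:cocpt}
There is a non-empty fiber $Y$ of the Hitchin map such that $Y/C_0$ is compact.
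\end{lemma}
\begin{proof}
By \cite[\S2.16]{BBMY}, the map $\res:\cM_\psi\to\frt^w$ is $f$ followed by a surjective affine linear map. Since $f$ is flat, $\res$ has open image. Choose $x$ such that $\res(x)$ is not orthogonal to any nonzero rational vector of $\frt^w$. Put $a=f(x)$ and $Y=f^{-1}(a)$.

We claim that $a$ is elliptic, meaning that the monodromy group of its cameral cover has no nonzero fixed vector in $\frt$. This group contains $w$. If the claim fails, it fixes a nonzero rational vector $\eta\in\frt^w$. Pairing $\eta$ with the diagonalized Higgs field, divided by $\dd\tau/\tau$, gives a rational function of $t$. This function is integral over $\CC[t]$, so it is a polynomial. It vanishes at $t=0$, because the residue there is nilpotent. Its expansion at $\infty$ shows that its constant term is $\ip{\eta,\res(x)}$. So this pairing is zero, contrary to the choice of $x$.

Now weaken the level at $\infty$ to the parahoric subgroup defined by $\xi/m$. By \cite[Proposition 2.13.1 and \S2.14]{BBMY}, this makes $[Y/C_0]$ finite over the fiber at $a$ of the parahoric Hitchin fibration. That fibration is proper over the elliptic locus, by \cite[Proposition 6.3.7(2)]{OY} as applied in \cite[\S2.14]{BBMY}. Hence $Y/C_0$ is compact.
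\end{proof}

Choose a compact $C_{0,c}$-stable set $Y_0\subset Y$ whose interior in $Y$ meets every $C_0$-orbit. The map $\sigma$ preserves $Y$. By compactness, $\sigma Y_0\subset\exp(B)Y_0$ for a bounded set $B\subset\fra$. Fix $x\in Y_0$. Since $\sigma$ commutes with $C_0$, induction gives
\[
\sigma^nx=\exp(\eta_n)\,x_n,\qquad x_n\in Y_0,\quad \eta_n\in\fra,\quad|\eta_n|\le Cn .
\]

The imaginary part of $\frm$ is locally constant, by Lemma \ref{l:mm}. So it is constant on $C_0$-orbits and bounded on $Y$. As $\frm(\sigma^nx)=\frm(x)+n\kappa_1\mu$, the number $\kappa_1$ is real. Replace $\frm$ by its real part.

For $\eta\in\fra$, the flow $\theta\mapsto\exp(\theta\eta)$ is, up to a sign independent of $\eta$, the gradient flow of $\ip{\eta,\frm}$. After changing the signs of $\frm$ and $\kappa_1$ if necessary, we have
\begin{equation}\label{eq:mono}
\ip{\eta,\frm(\exp(\eta)x')-\frm(x')}\ge0\qquad(\eta\in\fra,\ x'\in\cM_\psi).
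\end{equation}

Let $r>0$ and $b=-m\log r$. By \eqref{eq:sym},
\[
\sigma^n(rx)=\exp(\eta_n+nb\mu)\,(rx_n).
\]
The points $rx_n$ lie in the compact set $rY_0$. Hence $\frm(\sigma^nrx)-\frm(rx_n)=n\kappa_1\mu+O(1)$ as $n\to\infty$. Apply \eqref{eq:mono} with $\eta=\eta_n+nb\mu$ and $x'=rx_n$, divide by $n^2$, and let $n\to\infty$. This gives
\[
\kappa_1b\,|\mu|^2+C\,|\kappa_1|\,|\mu|\ge0 .
\]
But $b$ is an arbitrary real number, $C$ does not depend on $b$, and $\kappa_1\ne0$. This is a contradiction. \qed

\begin{remark}\label{r:free}
By \eqref{eq:sym}, the lattice $\xcoch(T)^w$ acts freely and properly on $\sdR$. Theorem \ref{th:diff} transports this to a free and proper smooth action on $\cM_\psi$. In general this action is not topologically conjugate to the algebraic one, so the lattice cannot be added to the equivariance in Theorem \ref{th:diff}.

For example, let $\nu=1$, $\xi=0$ and $\psi=t\overline\psi$. Choose a root $\alpha$, and write $\overline\psi=a\alpha^\vee+\overline\psi'$ with $\alpha(\overline\psi')=0$. In the corresponding copy of $\mathfrak{sl}_2$, take a nilpotent matrix $e$ with $\operatorname{tr}(\alpha^\vee e)=4a$. The Higgs field $(\psi+e)\dd\tau/\tau$ on the trivial bundle, with a Borel subalgebra containing $e$ at $0$, is a point of $\cM_\psi$.

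The matrix $X=ta\alpha^\vee+e$ satisfies $X^2=a^2(t^2+4t)$. So $g=(t+2+X/a)/2$ lies in $\textup{SL}_2(\CC[t])$. It commutes with the Higgs field and preserves the Borel subalgebra at $0$. In a diagonal frame it lies in $\tau^{-\alpha^\vee}\bT_1$. Hence $\tau^{\alpha^\vee}$ has a fixed point on $\cM_\psi$, while it has none on $\sdR$.
\end{remark}

\end{document}
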